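\documentclass[runningheads,letterpaper]{llncs}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Pure Equilibria of First-Price Auctions\\ with Independent Private Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Pure Equilibria of First-Price Auctions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the complexity of deciding whether a first-price
auction has a \emph{pure Bayesian Nash equilibrium}. We use the standard discrete
model, with independent private values and uniform tie-breaking.

We show that the problem is strongly NP-complete. It is even NP-hard to tell
auctions with an exact pure equilibrium from auctions with no pure
$\eps$-equilibrium, for an inverse polynomial $\eps$. Earlier hardness results for
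exact equilibria needed subjective or correlated priors. For independent values,
hardness was known only for approximate equilibria.

In the second part we trace the hardness to the number $k$ of distinct priors.
For every fixed $k$, and any number of bidders, values and bids, we solve the
problem in polynomial time. Our reduction shows that the degree of the polynomial
must grow with $k$, unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

\textbf{Motivation and Framework.}
In a first-price auction, the highest bidder receives the item and pays her bid.
The standard model, which goes back to Vickrey~\cite{Vic61}, has
\emph{independent private values}: each bidder draws her value from a publicly
known prior, independently of the others. This is a Bayesian game~\cite{Har67}, and
each possible value of a bidder can be treated as a separate player, called a
\emph{type-agent}. If values and bids come from finite sets, a mixed equilibrium
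always exists, but a pure one need not~\cite{EMS09,FGHK24}. How hard is it to
decide whether there is one?

Filos-Ratsikas et al.\ showed that this problem is NP-complete if the bidders may
disagree about the priors~\cite{FGHK24} or if the values are
correlated~\cite{FGHK25}. They single out the complexity of equilibria under
independent private values as a major open problem. The difficulty is that all
bidders then face almost the same competition, so that a reduction has no obvious
way to keep its gadgets apart. Recently, the same authors proved NP-hardness for
\emph{approximate} pure equilibria, already for two bidders with the same
prior~\cite{FGHK26}. To our knowledge, the question for exact equilibria has
remained open.

\medskip\noindent
\textbf{Contribution.}
We settle this question. Our main result is that deciding the existence of a pure
Bayesian Nash equilibrium is strongly NP-complete under independent private values
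and uniform tie-breaking (Theorem~\ref{t:np}). The reduction has an inverse
polynomial gap, so it covers exact and approximate equilibria at once. It also
shows W[1]-hardness in the number $k$ of distinct priors (Theorem~\ref{t:w1}).

We then give an algorithm that is polynomial for every fixed $k$
(Theorem~\ref{t:alg}). In particular, the hardness for two bidders
from~\cite{FGHK26} does not extend to exact equilibria unless
$\mathrm{P}=\mathrm{NP}$.

The plan of our reduction comes from Gairing's work on malicious Bayesian
congestion games~\cite{Gai08}. There, a malicious type-agent pursues a selfish
one, and the pursuit can end only if the remaining type-agents encode a satisfying
assignment. A tree of resources with graded slopes carries this information to the
pursuit. An auction has no malicious types, but it contains the same pursuit. A
type-agent who raises her bid makes the competitor just above her want to bid
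more, and the competitor just below her want to bid less.

The new work lies in isolating the gadgets. We make certain bids attractive to
chosen bidders only, and we hide each variable among such bids. Outside them, the
variable travels as two opposite signals. These cancel for all bidders except the
two who carry them, because a bidder does not compete against herself.

\medskip\noindent
\textbf{Related Work.}
Escamocher et al.~\cite{EMS09} began the computational study of auctions with
discrete values and bids. The papers~\cite{FGHK24,FGHK25,FGHK26} are closest to
ours. Besides its hardness result, \cite{FGHK26} gives efficient algorithms for
auctions in which all bidders have the same prior. Theorem~\ref{t:alg} allows
several priors and does not restrict attention to symmetric equilibria. Reductions
that embed a small game without pure equilibria also appear
in~\cite{DS08,FGHK25}.

Where equilibria are guaranteed to exist, computing them is PPAD-complete for
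subjective priors~\cite{FGHLP23,FGHK24}, for correlated priors~\cite{CCCPS26}, and
for a tie-breaking rule that is part of the input~\cite{CP23}. From Chen and
Peng~\cite{CP23} we take the idea of linearizing the winning probabilities, by
making positive values rare and the values that carry signals rarer still.

We twice use the standard exchange argument for the uniqueness of equilibria in
monotone games, cf.~\cite{Ros65}. Our algorithm uses the single crossing property,
cf.~\cite{Ath01}. Lemma~\ref{l:sym} is a discrete counterpart of the result of
Chawla and Hartline~\cite{CH13} that rules out asymmetric equilibria for
identical continuous priors.

\section{Model}

\subsection{First-Price Auctions}

\textbf{Instance.}
An \emph{auction} $\Gamma$ has $n\ge2$ bidders and bids
$0=b_0<b_1<\dots<b_m\le1$. We refer to a bid by its index. Each bidder has a
\emph{prior}, given as a finite list of values in $[0,1]$ with positive
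probabilities. All numbers are rational, and $|\Gamma|$ is the encoding length.
The values are drawn independently. The winner is chosen uniformly among the
highest bidders and pays her bid. We write $k$ for the number of distinct priors.

\medskip\noindent
\textbf{Strategies and Strategy Profiles.}
A \emph{type-agent} is a pair $(i,v)$ of a bidder and one of her values. A
\emph{pure profile} $\beta$ assigns a bid $\beta(i,v)$ to each type-agent. As
in~\cite{FGHK24}, there is no overbidding, that is, $b_{\beta(i,v)}\le v$.

\medskip\noindent
\textbf{Utility.}
Given a profile, let $G_i(j)$ be the probability that bidder $i$ bids at most $j$,
with $G_i(-1)=0$. Put $g_i^j(\xi)=(1-\xi)\,G_i(j-1)+\xi\,G_i(j)$. Uniform
tie-breaking amounts to giving each bidder an independent uniform priority
$\xi\in[0,1]$. So the \emph{winning probability} and the \emph{utility} of bid $j$
are
\begin{equation}\label{e:H}
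 H_i(j)=\int_0^1\prod_{i'\ne i}g_{i'}^j(\xi)\,d\xi,
 \qquad u_i(v,j)=(v-b_j)\,H_i(j).
\end{equation}
The function $H_i$ is non-decreasing. It can be computed exactly in polynomial
time by expanding the integrand.

\medskip\noindent
\textbf{Bayesian Nash Equilibria.}
A pure profile is an \emph{$\eps$-equilibrium} if
$u_i(v,\beta(i,v))\ge u_i(v,j)-\eps$ for all type-agents $(i,v)$ and bids $j$. For
$\eps=0$ it is a \emph{pure Bayesian Nash equilibrium}.

\subsection{Systems of Disequations}

A \emph{system} has $\ell\ge1$ variables $z_1,\dots,z_\ell$ with domain
$Z_D=\{-D,-D+2,\dots,D\}$, where $D\ge1$, and $Q\ge1$ constraints
\[
 \sum_{p=1}^{\ell}\alpha_{qp}\,z_p\ne e_q\qquad(q=1,\dots,Q).
\]
The integers $D,\alpha_{qp},e_q$ are given in unary. A \emph{solution} is a vector
$z\in Z_D^\ell$ that satisfies all constraints.

\section{Complexity of Pure Bayesian Nash Equilibria}

In this section, we derive two hardness results from the following reduction.

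\begin{proposition}\label{p:red}
From a system with $\ell$ variables, one can compute in polynomial time an auction
$\Gamma$ and a number $\eps>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ has at most $10\ell+3$ distinct priors. The numbers in
$\Gamma$ and $\eps$ have a polynomially bounded common denominator.
\item[(b)] Every $\eps$-equilibrium of $\Gamma$ is a pure Bayesian Nash
equilibrium, and these equilibria are in bijection with the solutions of the
system.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{t:np}
Deciding whether an auction has a pure Bayesian Nash equilibrium is strongly
NP-complete. It is NP-hard even under the promise that there is either such an
equilibrium or no $\eps$-equilibrium, where $1/\eps$ is given in unary.
\end{theorem}

\begin{proof}
Membership in NP follows from~\eqref{e:H}. For hardness we reduce from
\textsc{3-SAT}. Let $D=1$ and read $z_p=1$ as true. A clause with three literals is
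satisfied if and only if $\pm z_p\pm z_{p'}\pm z_{p''}\ne-3$, where the negated
variables have a minus sign. Now apply Proposition~\ref{p:red}. \qed
\end{proof}

\begin{theorem}\label{t:w1}
The problem of Theorem~\ref{t:np} is $\mathrm{W}[1]$-hard with parameter $k$.
Under the Exponential Time Hypothesis, it cannot be solved in time
$f(k)\,|\Gamma|^{o(k)}$ for any computable $f$.
\end{theorem}

\begin{proof}
Deciding whether a graph on a vertex set $V$ has a clique of size $\ell$ is
W[1]-hard with parameter $\ell$~\cite{DF95}. Under the hypothesis it has no
$f(\ell)\,|V|^{o(\ell)}$ algorithm~\cite{CHKX06}. Identify $V$ with $Z_D$. For all
$p<p'$ and all ordered pairs $(x,x')$ of equal or non-adjacent vertices, impose
\[
 z_p+(D+1)z_{p'}\ne x+(D+1)x'.
\]
This excludes exactly $(z_p,z_{p'})=(x,x')$. So the solutions are the ordered
cliques of size $\ell$, and Proposition~\ref{p:red} gives $k\le10\ell+3$. \qed
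\end{proof}

The rest of this section proves Proposition~\ref{p:red}.

\subsection{The Construction}

Every bidder has value $0$ with probability close to $1$, and then she must bid
$0$. Each remaining type-agent is either an \emph{anchor}, with one
\emph{permitted} bid, or a \emph{switch}, with two. Permitted bids are not a rule
of the auction. We will choose the values so that all other bids are worse.

\medskip\noindent
\textbf{Bids.}
Let $L=2\ell+4Q$ and $M=24L$. There are \emph{public} bids
$1=P_0<P_1<\dots<P_L=m$. \emph{Step} $t$ consists of the bids from $P_{t-1}$ to
$P_t$, both included. For each variable $p$, step $2p$ consists of seven bids
\[
 P_{2p-1}=r_0<r_1<\dots<r_6=P_{2p},
\]
where we omit $p$ from the notation. The bids $r_1,\dots,r_5$ are \emph{private}.
All other steps consist of their two public bids.

\medskip\noindent
\textbf{Bidders and Anchors.}
There are four kinds of bidders.
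\begin{itemize}
\item There are $M$ \emph{common bidders}, each with one anchor at every public
bid.
\item Each variable $p$ has three \emph{variable bidders} $p^1,p^2,p^3$, each with
one anchor at every bid of step $2p$.
\item A \emph{filler} has a single anchor. For each variable and $h=0,\dots,6$, we
add fillers until there are exactly $3^{7-h}M$ anchors at $r_h$.
\item The \emph{evader} and the \emph{pursuer} have no anchors.
\end{itemize}

\noindent
\textbf{Switches.}
A switch $a$ has permitted bids $\lo(a)<\hi(a)$, a \emph{weight} $w_a$ and a
\emph{bias} $c_a$. We write $y_a=w_a$ if she bids $\hi(a)$ and $y_a=-w_a$ if she
bids $\lo(a)$. Define
\[
 \chi_a(j)=\sgn(j-\lo(a))-\sgn(j-\hi(a)),\qquad
 K_{aa'}=\chi_{a'}(\lo(a))-\chi_{a'}(\hi(a))
\]
for switches $a,a'$ of different bidders, and $K_{aa'}=0$ for switches of the same
bidder. Since $\sgn$ is odd, the matrix $K$ is skew-symmetric. For different
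bidders, $K_{aa'}=1$ if $\hi(a')=\lo(a)$, and $K_{aa'}=-1$ if $\lo(a')=\hi(a)$.
Moreover, $K_{aa'}=0$ if the two intervals $[\lo,\hi]$ are equal or disjoint. To
first order, the incentive of $a$ to bid high will be
$c_a+\sum_{a'}K_{aa'}y_{a'}$.

A \emph{bundle} of weight $w$ and \emph{stiffness} $\rho\ge1$ consists of $D$
switches of one bidder. They have the same permitted bids and weight $w$, and the
$h$-th has bias $\rho(D+1-2h)$. The bundle is in \emph{position} $z\in Z_D$ if its
first $(z+D)/2$ switches bid high and the others bid low. Its numbers $y_a$ then
sum to $wz$.

\medskip\noindent
\textbf{Variables.}
Let $\Lambda=1+2D\max_q\sum_p|\alpha_{qp}|$ and $\omega_t=\Lambda(L+1-t)$.
Variable $p$ has the bundles of Table~\ref{tab}, where $\omega=\omega_{2p}$. A
bundle of sign $\pm$ is meant to be in position $\pm z_p$. The twins choose $z_p$,
the relay copies it, the splitter produces its negative, and the wire carries both
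to the constraints. We call the twins and the relay \emph{head} bundles. Their
stiffness and the number $\Theta$ are fixed below.

\begin{table}[ht]
\centering
\caption{The bundles of variable $p$. The last two lines occur for each $t$ with
$2p<t\le L$.}\label{tab}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lccccc}
\hline
 & bidder & permitted bids & weight & sign & stiffness\\ \hline
twins    & $p^1$ & $r_1,r_2$ & $\Theta$  & $+$ & \\
         & $p^2$ & $r_1,r_2$ & $\Theta$  & $+$ & \\
relay    & $p^3$ & $r_2,r_3$ & $3\omega$ & $+$ & \\ \hline
splitter & $p^2$ & $r_3,r_4$ & $4\omega$ & $+$ & $\omega$\\
         & $p^3$ & $r_3,r_4$ & $2\omega$ & $-$ & $\omega$\\
         & $p^1$ & $r_4,r_5$ & $2\omega$ & $+$ & $\omega$\\
         & $p^2$ & $r_4,r_5$ & $\omega$  & $-$ & $\omega$\\ \hline
wire     & $p^1$ & $r_5,r_6$ & $\omega$  & $-$ & $\Lambda$\\
         & $p^2$ & $r_5,r_6$ & $\omega$  & $+$ & $\omega+\Lambda$\\
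         & $p^1$ & $P_{t-1},P_t$ & $\omega_t$ & $(-1)^{t+1}$ & $2\Lambda$\\
         & $p^2$ & $P_{t-1},P_t$ & $\omega_t$ & $(-1)^{t}$   & $2\Lambda$\\ \hline
\end{tabular}
\end{table}

\medskip\noindent
\textbf{Constraints.}
For constraint $q$, let $t_q=2\ell+4q-1$.
\begin{itemize}
\item On step $t_q-1$, for each $p$ with $\alpha_{qp}\ne0$, the wire bundle of $p$
whose sign is that of $\alpha_{qp}$ gets the \emph{extra weight} $2|\alpha_{qp}|$.
\item The evader has a switch $a_q$ of weight $1$ and bias $-2e_q$, with the two
bids of step $t_q$.
\item The pursuer has a switch $a'_q$ of weight $1$ and bias $0$, with the two
bids of step $t_q+1$.
\end{itemize}

\subsection{Probabilities, Bids and Values}

Let $N$ be the number of anchors, plus the total weight of all non-twin switches,
plus $2\max_q|e_q|$. Let $C$ be a sufficiently large absolute integer constant. All
constants hidden in $O(\cdot)$ are absolute and independent of $C$. Put
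\[
 \mu=\frac1{CN^3},\qquad \Theta=\frac{36N}{\mu},\qquad W=N+2\ell D\Theta,\qquad
 \eta=\frac{\mu^2}{W^2},\qquad \eps=\frac{\eta}{25}.
\]
Each anchor has probability $\mu$, and switch $a$ has probability $\eta w_a$. So
the switches have total probability at most $\eta W\le\mu^2$, and anchors and
switches together have total probability at most $2N\mu$.

For $j\ge1$, let $x_j$ be the number of anchors whose permitted bid is below $j$,
plus half the number whose permitted bid is $j$. Let $o_{ij}$ be the same count
for the anchors of bidder $i$. Put $\theta_t=\frac12+\frac t{4L}$. Define $B'_1=1$
and $B'_{j+1}=B'_j+\theta_t(x_{j+1}-x_j)$ when $j$ and $j+1$ lie in step $t$. Let
$B_j=B'_j+\frac1{24}$ if $j$ is private and $B_j=B'_j$ otherwise. The positive bids
are $b_j=\mu B_j$. They are increasing in $j$, and $b_j=O(N\mu)$.

We will see that utilities are governed by
\[
 \varphi_i(v,j)=v\,(x_j-o_{ij})-B_j\qquad(j\ge1).
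\]
The term $o_{ij}$ is what makes the private bids attractive to some bidders only.

\begin{lemma}\label{l:nominal}
For each anchor or switch of a bidder $i$, one can compute a \emph{nominal value}
$\hat v\in[\frac12,\frac78]$ such that $\varphi_i(\hat v,\cdot)$ is maximal at each
of her permitted bids and smaller by at least $\frac1{24}$ at every other
positive bid.
\end{lemma}

\begin{proof}
For consecutive bids we have $x_{j+1}-x_j\ge M$ and $0\le o_{i,j+1}-o_{ij}\le1$.
Let $v\in[0,1]$ with $|v-\theta_t|\ge\frac1{8L}$. Then each increment of
$\varphi_i(v,\cdot)$ within step $t$ has the sign of $v-\theta_t$ and absolute
value at least $3-1-\frac1{24}>1$. So $\hat v=\theta_t+\frac1{8L}$ works for every
anchor at $P_t$.

Any other type-agent has her permitted bids in a single step $t$. We take
$\hat v=\theta_t/(1-\lambda)$ with $0\le\lambda\le1/M$. Then
$0\le\hat v-\theta_t\le\frac1{8L}$, so by the previous paragraph only the bids of
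step $t$ need to be compared. On this step, up to an additive constant,
\[
 \varphi_i(\hat v,j)/\hat v=\lambda x_j-o_{ij}-\delta\cdot[\,j\text{ is private}\,],
 \qquad\text{where }\delta=\frac1{24\hat v}\le\frac1{12}.
\]
A gap of $\frac1{12}$ in this expression suffices. On a step with private bids,
write $d_h=x_{r_{h+1}}-x_{r_h}=2\cdot3^{6-h}M$ for $h=0,\dots,5$.

\smallskip\noindent
\underline{Case 1:} A switch with permitted bids $P_{t-1},P_t$.\\
Let $\lambda$ be the increase of $o_{ij}$ over the step divided by the increase of
$x_j$. Then the two permitted bids tie. If the step has private bids, then $i$ has
no anchor in it. Hence $\lambda=0$, and $\varphi_i$ is smaller by exactly
$\frac1{24}$ at the private bids.

\smallskip\noindent
\underline{Case 2:} The anchor of a filler at $r_h$, where $1\le h\le5$.\\
Let $\lambda=2/(3d_{h-1})$. Each lower bid loses at least
$\frac23-\frac12-\delta\ge\frac1{12}$. Since $d_h+\dots+d_5<d_{h-1}/2$, each higher
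bid loses at least $\frac12-\frac13-\delta\ge\frac1{12}$.

\smallskip\noindent
\underline{Case 3:} A type-agent of $p^1$, $p^2$ or $p^3$ in step $2p$.\\
The increment from $r_h$ to $r_{h+1}$ is $\lambda d_h-1$, with an additional
$-\delta$ for $h=0$ and $+\delta$ for $h=5$. For the anchor at $r_h$, where
$1\le h\le5$, let $\lambda=2/d_{h-1}$. The increments below $r_h$ are at least
$1-\delta$, and those above are at most $-\frac13+\delta$. For a switch with
permitted bids $r_h,r_{h+1}$, choose $\hat v$ so that these two bids tie. This is a
linear equation in $\hat v$, and it gives $\lambda d_h\in[\frac{11}{12},1]$. The
earlier increments then exceed $1$, and the later ones are at most
$-\frac23+\delta$. \qed
\end{proof}

Consider any profile in which the anchors bid according to $\beta$. The switches
may randomize. Let $\sigma_i(j)=\sum_{a'}\sgn(j-\beta(a'))$, where $a'$ ranges over
the anchors of the bidders other than $i$, and let $n_i$ be the number of these
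anchors. For $j\ge1$, expanding the product in~\eqref{e:H} gives
$H_i(j)=1-\frac\mu2(n_i-\sigma_i(j))+O(N^2\mu^2)$. Hence, for $j,j'\ge1$ and
$v\in[0,1]$,
\begin{equation}\label{e:first}
 u_i(v,j)-u_i(v,j')
 =\mu\Bigl(\frac v2\bigl(\sigma_i(j)-\sigma_i(j')\bigr)-B_j+B_{j'}\Bigr)
  +O(N^2\mu^2).
\end{equation}
If all anchors use their permitted bids, then $\sigma_i(j)=2(x_j-o_{ij})-n_i$, and
the large bracket equals $\varphi_i(v,j)-\varphi_i(v,j')$.

In the \emph{reference profile}, the anchors use their permitted bids and each
switch uses her two permitted bids with probability $\frac12$ each. Bars denote
quantities in this profile. Note that $\bar G$, $\bar g$ and $\bar H$ do not depend
on values or biases.

For a switch $a'$ of bidder $i'$, let $\psi_{a'}^j(\xi)$ equal $\xi$ if
$j=\lo(a')$, equal $1$ if $\lo(a')<j<\hi(a')$, equal $1-\xi$ if $j=\hi(a')$, and
equal $0$ otherwise. For $i\ne i'$ and $j\ge1$, put
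\begin{equation}\label{e:chi}
 \tilde\chi_{i,a'}(j)=\frac2{\bar H_i(j)}\int_0^1\psi_{a'}^j(\xi)
 \prod_{i''\ne i,i'}\bar g_{i''}^j(\xi)\,d\xi
 =\bigl(1+O(N\mu)\bigr)\,\chi_{a'}(j).
\end{equation}
The estimate holds because the product and $\bar H_i(j)$ lie in $[1-2N\mu,1]$. If
$a$ is a switch of bidder $i$ and $a'$ is a twin switch of another bidder, let
$\tilde K_{aa'}=\tilde\chi_{i,a'}(\lo(a))-\tilde\chi_{i,a'}(\hi(a))$. In all other
cases let $\tilde K_{aa'}=K_{aa'}$. The \emph{force} on switch $a$ is
\[
 F_a=\sum_{a'}\tilde K_{aa'}\,y_{a'}.
\]
All switches of a bundle feel the same force. According to $K$, two twins do not
interact. The next lemma shows that in fact they attract each other.

\begin{lemma}\label{l:twin}
Let $a'$ be a twin switch of variable $p$, and let $a$ be a switch of another
bidder. If $a$ lies in a head bundle of $p$, then $\mu/12\le\tilde K_{aa'}\le2$.
Otherwise $\tilde K_{aa'}=0$.
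\end{lemma}

\begin{proof}
The function $\chi_{a'}$ equals $1$ at $r_1$ and $r_2$ and vanishes elsewhere. Only
the head switches of $p$ have one of these as a permitted bid. So~\eqref{e:chi}
gives all claims except the lower bound when $a$ is a twin switch.

In that case, let $a$ and $a'$ belong to $i$ and $i'$. Put
$R_j=\prod_{i''\ne i,i'}\bar g^j_{i''}$ and $\gamma=\bar G_{i'}(r_1)\le1$. Since
$\bar g_{i'}^{r_1}\le\gamma\le\bar g_{i'}^{r_2}$, we have
\[
 \tilde\chi_{i,a'}(r_1)\ge\frac{2\int\xi R_{r_1}}{\gamma\int R_{r_1}},\qquad
 \tilde\chi_{i,a'}(r_2)\le\frac{2\int(1-\xi)R_{r_2}}{\gamma\int R_{r_2}}
 \le\frac1\gamma .
\]
The last inequality holds because $R_{r_2}$ is non-decreasing. Some filler has an
anchor at $r_1$, so $R_{r_1}$ has derivative at least $\mu/2$ on $[0,1]$. Hence
$\int(2\xi-1)R_{r_1}\ge\mu/12$. As $\int R_{r_1}\le1$, it follows that
$\tilde\chi_{i,a'}(r_1)\ge(1+\mu/12)/\gamma$. \qed
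\end{proof}

Each twin bundle feels the other twin bundle, and the relay feels both. We define
the stiffness of a head bundle as $\Theta$ times the sum of these one or two
coefficients $\tilde K_{aa'}$. By Lemma~\ref{l:twin} it lies in $[3N,4\Theta]$. All
biases are now fixed, and $|c_a|\le2W$.

It remains to fix the values. An anchor gets her nominal value. For a switch $a$
of bidder $i$, we solve the linear equation
\begin{equation}\label{e:cal}
 \bar u_i(v,\hi(a))=\Bigl(1+\frac{\eta c_a}4\Bigr)\,\bar u_i(v,\lo(a)).
\end{equation}
By~\eqref{e:first}, for $v\in[0,1]$ the left side minus the right side is
$\mu s(v-\hat v)+O(N^2\mu^2)$, where $s\ge M-1$ is the increase of $x_j-o_{ij}$
from $\lo(a)$ to $\hi(a)$. So~\eqref{e:cal} has a unique solution, and it is
$\hat v+O(N^2\mu)$. Finally, we round all values to the nearest multiple of
$\eta\mu$. Denote the value of $a$ by $v_a$. Since $0\le x_j-o_{ij}\le N$, passing
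from $\hat v$ to $v_a$ changes $\varphi_i$ by $O(N^3\mu)=O(1/C)$. We check at the
end that the type-agents of each bidder have distinct values.

\subsection{The Equilibria}

Call a pure profile \emph{permitted} if all anchors and switches use permitted
bids.

\begin{lemma}\label{l:perm}
In a permitted profile, each anchor and each switch prefers each of her permitted
bids to every other bid by more than $\eps$. Moreover, every $\eps$-equilibrium is
permitted.
\end{lemma}

\begin{proof}
In any profile, bid $0$ gives utility at most $1/n\le1/M$. Every positive bid
gives an anchor or a switch at least $\frac13$. So we may disregard bid $0$.

Suppose that all anchors use their permitted bids. By~\eqref{e:first} and
Lemma~\ref{l:nominal}, a permitted bid then beats a non-permitted one by at least
$\mu(\frac1{24}-O(1/C))>\eps$, whatever the switches do. So it suffices to show
that all anchors use their permitted bids in an $\eps$-equilibrium $\beta$.

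Let $\beta^*(a)$ be the permitted bid of anchor $a$. Let $\sigma_i$ and
$\sigma_i^*$ belong to $\beta$ and $\beta^*$. For an anchor $a$ of bidder $i$, put
\[
 E_a=\bigl[\sigma_i(\beta^*(a))-\sigma_i(\beta(a))\bigr]
    -\bigl[\sigma^*_i(\beta^*(a))-\sigma^*_i(\beta(a))\bigr].
\]
An anchor $a'$ of another bidder contributes
\[
 \sgn(\beta^*(a)-\beta(a'))-\sgn(\beta(a)-\beta(a'))
 -\sgn(\beta^*(a)-\beta^*(a'))+\sgn(\beta(a)-\beta^*(a'))
\]
to $E_a$. This changes sign when $a$ and $a'$ are swapped, so $\sum_aE_a=0$. Also,
$E_a=0$ if $\beta(a)=\beta^*(a)$. Hence, if some anchor has
$\beta(a)\ne\beta^*(a)$, then one such anchor has $E_a\ge0$. By~\eqref{e:first},
moving to $\beta^*(a)$ gains her at least $\mu(\frac1{24}-O(1/C))>\eps$, a
contradiction. \qed
\end{proof}

\begin{lemma}\label{l:gain}
In a permitted profile, each switch $a$ of a bidder $i$ satisfies
\[
 u_i(v_a,\hi(a))-u_i(v_a,\lo(a))
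 =\frac\eta4\,\bar u_i(v_a,\lo(a))\,(c_a+F_a+\zeta_a),
 \qquad |\zeta_a|\le\tfrac12 .
\]
In particular, she prefers $\hi(a)$ by more than $\eps$ if $c_a+F_a\ge1$, and she
prefers $\lo(a)$ by more than $\eps$ if $c_a+F_a\le-1$.
\end{lemma}

\begin{proof}
For each bidder $i'$ we have
$g_{i'}^j=\bar g_{i'}^j-\frac\eta2\sum_{a'}\psi_{a'}^j\,y_{a'}$, where $a'$ ranges
over her switches. We insert this into~\eqref{e:H} and expand. The terms of order
at least two sum to $O(\eta^2W^2)$. So for $j\ge1$,
\[
 \frac{H_i(j)}{\bar H_i(j)}
 =1-\frac\eta4\sum_{a'}\tilde\chi_{i,a'}(j)\,y_{a'}+O(\eta^2W^2),
\]
where $a'$ now ranges over the switches of the bidders other than $i$. After
rounding, \eqref{e:cal} holds up to $O(\eta\mu)$. Since $|c_a|\le2W$, we obtain the
claimed identity with the last factor equal to
\[
 c_a+\sum_{a'}\bigl(\tilde\chi_{i,a'}(\lo(a))-\tilde\chi_{i,a'}(\hi(a))\bigr)y_{a'}
 +O(\eta W^2+\mu).
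\]
The non-twin switches have total weight at most $N$. By~\eqref{e:chi}, replacing
$\tilde\chi$ by $\chi$ for them changes the sum by $O(N^2\mu)$, and it turns the
sum into $F_a$. As $\eta W^2=\mu^2$, the total error is $O(1/C)$. The last claim
follows from $\frac\eta4\cdot\frac13\cdot\frac12>\eps$. \qed
\end{proof}

We say that a bundle of stiffness $\rho$ is \emph{pushed to} $z\in Z_D$ if its
force $F$ satisfies $|F-\rho z|\le\rho-1$. Its $h$-th switch has
$c_a+\rho z=\rho(z+D+1-2h)$, which is an odd multiple of $\rho$. Therefore
$c_a+F\ge1$ for the switches that bid high in position $z$, and $c_a+F\le-1$ for
the others.

For $z\in Z_D^\ell$, call a permitted profile \emph{$z$-consistent} if each bundle
of each variable $p$ is in position $\pm z_p$, according to its sign. This places
no condition on the evader and the pursuer.

\begin{lemma}\label{l:force}
In a $z$-consistent profile, each bundle is pushed to its position. Moreover, for
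each constraint $q$,
\begin{equation}\label{e:chase}
 c_{a_q}+F_{a_q}=2\Bigl(\sum_p\alpha_{qp}z_p-e_q\Bigr)-y_{a'_q},
 \qquad c_{a'_q}+F_{a'_q}=y_{a_q}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a head bundle of $p$ with stiffness $\rho$. By the definition of $\rho$,
the twins contribute exactly $\rho z_p$ to its force. The other switches
contribute at most $2N\le\rho-1$ in absolute value.

For all remaining switches the force is given by $K$, by Lemma~\ref{l:twin}. At
first, ignore the extra weights and the contributions of the evader and the
pursuer. Then a variable $p'$ exerts no force on a switch that does not belong to
$p'$. Indeed, for its head and splitter bundles, $\chi$ vanishes outside the
private bids of $p'$. Its wire bundles come in pairs with the same bids, the same
weight and opposite positions, and each pair cancels.

So a bundle of $p$ feels only the bundles of the other two bidders of $p$. Those
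directly below it count positively, and those directly above it count negatively.
In the order of Table~\ref{tab}, the forces on the splitter bundles are $z_p$
times
\[
 3\omega-2\omega,\qquad -(2\omega-\omega),\qquad
 (4\omega-2\omega)-\omega,\qquad -2\omega+\omega .
\]
The forces on the wire bundles are $z_p$ times
\[
 -\omega+\omega_{2p+1},\qquad 2\omega-\omega_{2p+1},\qquad
 (-1)^{t+1}(\omega_{t-1}-\omega_{t+1}),\qquad
 (-1)^{t}(\omega_{t-1}-\omega_{t+1}).
\]
This includes $t=L$, because $\omega_{L+1}=0$. Each of these eight numbers is the
sign of the bundle times its stiffness.

The ignored terms arise on the steps $t_q-1$, $t_q$ and $t_q+1$, and each acts only
on the two neighboring steps. Since $t_1-1=2\ell+2$, the only bundles they reach
have stiffness $2\Lambda$. Since $t_{q+1}=t_q+4$, such a bundle feels the extra
weights of at most one constraint and at most one switch of the evader or the
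pursuer. Its force thus changes by at most $\Lambda\le2\Lambda-1$.

Finally, $a_q$ feels $2\sum_p\alpha_{qp}z_p$ from the extra weights below her and
$-y_{a'_q}$ from above. The switch $a'_q$ feels only $y_{a_q}$. This
gives~\eqref{e:chase}. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{p:red}]
We start with (b). Let $z$ be a solution. Take the $z$-consistent profile in which
$y_{a_q}=y_{a'_q}=\sgn(\sum_p\alpha_{qp}z_p-e_q)$ for all $q$. By
Lemma~\ref{l:force}, every switch has $\sgn(y_a)(c_a+F_a)\ge1$. By
Lemmas~\ref{l:perm} and~\ref{l:gain}, the profile is a pure Bayesian Nash
equilibrium. Different solutions give different profiles.

For the other direction, consider an $\eps$-equilibrium. It is permitted by
Lemma~\ref{l:perm}, so it is described by a vector $y$. We prove three properties.

\smallskip\noindent
(I) \emph{There is $z\in Z_D^\ell$ such that all head bundles of each variable $p$
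are in position $z_p$.}

The numbers $y_a$ of the twin bundle of $p^2$ sum to $\Theta z_p$ for some
$z_p\in Z_D$. As in the proof of Lemma~\ref{l:force}, the twin bundle of $p^1$ is
pushed to $z_p$. By Lemma~\ref{l:gain} it is in that position. The same argument
now applies to the twin bundle of $p^2$, and then to the relay.

\smallskip\noindent
(II) \emph{The profile is $z$-consistent.}

Let $y^*$ be the $z$-consistent profile that agrees with $y$ on the evader and the
pursuer, and let $F^*$ be its force. Suppose that $X=\{a:y_a\ne y_a^*\}$ is not
empty. By (I), $X$ contains only splitter and wire switches. Since $K$ is
skew-symmetric,
\[
 \sum_{a\in X}y_a^*\,(F_a-F_a^*)=-2\sum_{a,a'\in X}K_{aa'}\,y_a^*\,y_{a'}^*=0 .
\]
So some $a\in X$ has $y_a^*(F_a-F_a^*)\ge0$. By Lemma~\ref{l:force},
\[
 \sgn(y_a^*)(c_a+F_a)\ge\sgn(y_a^*)(c_a+F_a^*)\ge1 .
\]
By Lemma~\ref{l:gain}, she gains more than $\eps$ by changing her bid, a
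contradiction.

\smallskip\noindent
(III) \emph{The vector $z$ is a solution.}

Suppose that $z$ violates constraint $q$. By~\eqref{e:chase} and
Lemma~\ref{l:gain}, the evader's switch then requires $y_{a_q}=-y_{a'_q}$, while
the pursuer's switch requires $y_{a'_q}=y_{a_q}$. This is impossible.

\smallskip
Given (III), equation~\eqref{e:chase} forces
$y_{a_q}=y_{a'_q}=\sgn(\sum_p\alpha_{qp}z_p-e_q)$. So the profile is the one that
we assigned to $z$. This proves (b).

Next we check that two type-agents of one bidder have different values. If their
sets of permitted bids differ, then by Lemma~\ref{l:nominal} their nominal values
differ by at least $1/(24N)$. Each value is within $O(1/(CN))$ of the nominal one,
so the values differ as well. Otherwise both lie in one bundle. They then feel the
same force, and their biases differ by at least $2$, so equal values would
contradict Lemma~\ref{l:gain}.

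It remains to prove (a). The common bidders share one prior, and so do the fillers
at any one bid. So there are at most $3+7$ priors for each variable, and three
more. The numbers $1/\mu$ and $1/\eta$ are polynomially bounded integers. All
probabilities, bids and values, as well as $\eps$, are multiples of
$\eta\mu/(600L)$. By~\eqref{e:H} and~\eqref{e:chi}, they can all be computed in
polynomial time. \qed
\end{proof}

\section{Auctions with Few Distinct Priors}

We now turn to auctions with small $k$. The following lemma lets us treat the
bidders in at most $2k$ groups.

\begin{lemma}\label{l:sym}
If an auction has a pure Bayesian Nash equilibrium, then it has one in which each
bidder's bid is non-decreasing in her value, and the bidders with any given prior
use at most two different strategies.
\end{lemma}

\begin{proof}
Let $\beta$ be an equilibrium, and let bidder $i^*$ attain
$j^*=\max_i\min_v\beta(i,v)$. Then $H_i(j)>0$ for all $i$ and all $j\ge j^*$. A
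type-agent who bids below $j^*$ always loses to $i^*$. A type-agent with
$v>b_{j^*}$ has positive utility, so her bid $j$ satisfies $b_{j^*}\le b_j<v$.

Move each type-agent who bids below $j^*$ to the largest bid that is below $j^*$
and does not exceed her value. This changes no type-agent's utility and increases
no $H_i(j)$. So we still have an equilibrium, which we again call $\beta$.

The bids are now non-decreasing on the values $v\le b_{j^*}$, where they are at
most $j^*$. Suppose that $b_{j^*}<v<v'$ and $j=\beta(i,v)>\beta(i,v')=j'$. Since
$u_i(v,j)$ is positive and at least $u_i(v,j')$, we have $H_i(j)>H_i(j')$. But then
$u_i(v',j)>u_i(v',j')$, a contradiction. So all strategies are non-decreasing.

Bidders with the same prior agree on the values below $b_{j^*}$, and the value
$b_{j^*}$ bids $j^*-1$ or $j^*$. So it suffices to show that two bidders $i,i'$ with
the same prior, who agree on all $v\le b_{j^*}$, agree everywhere. Put
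$\Delta_j=G_i(j)-G_{i'}(j)$ and $S_j=G_i(j)+G_{i'}(j)$. Then $\Delta_j=0$ for
$j<j^*$ and for $j=m$. For $j\ge j^*$, let
\[
 f_j=\frac{H_{i'}(j)-H_i(j)}{H_{i'}(j)+H_i(j)} .
\]
Let $v>b_{j^*}$, $j=\beta(i,v)$ and $j'=\beta(i',v)$. Multiplying
$u_i(v,j)\ge u_i(v,j')$ by $u_{i'}(v,j')\ge u_{i'}(v,j)$ gives
$H_i(j)H_{i'}(j')\ge H_i(j')H_{i'}(j)$, that is, $f_j\le f_{j'}$. Summing over these
$v$ with their probabilities, we get
\begin{equation}\label{e:sym}
 \sum_{j\ge j^*}(\Delta_j-\Delta_{j-1})\,f_j\le0 .
\end{equation}

For $j\ge j^*$, the polynomial $R_j=\prod_{i''\ne i,i'}g_{i''}^j$ is non-zero,
non-negative and non-decreasing on $[0,1]$. So $\tau_j=\int\xi R_j/\int R_j$ lies
in $[\frac12,1)$. By~\eqref{e:H},
\[
 f_j=\frac{\tau_j\Delta_j+(1-\tau_j)\Delta_{j-1}}{T_j},
 \qquad\text{where } T_j=\tau_jS_j+(1-\tau_j)S_{j-1}>0 .
\]
Hence the left side of~\eqref{e:sym} equals
\[
 \sum_{j\ge j^*}
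 \frac{\frac12(\Delta_j^2-\Delta_{j-1}^2)+(\tau_j-\frac12)(\Delta_j-\Delta_{j-1})^2}{T_j}
 \;\ge\;\frac12\sum_{j=j^*}^{m-1}\Delta_j^2\Bigl(\frac1{T_j}-\frac1{T_{j+1}}\Bigr).
\]
All terms on the right are non-negative, because $T_j\le S_j\le T_{j+1}$. Suppose
that $j$ is the first index with $\Delta_j\ne0$. Then $S_{j-1}<S_j$, so $T_j<S_j$
and the $j$-th term is positive. This contradicts~\eqref{e:sym}. Therefore
$G_i=G_{i'}$. Two non-decreasing strategies with the same prior and the same bid
distribution are equal. \qed
\end{proof}

\begin{theorem}\label{t:alg}
For an auction $\Gamma$ with $k$ distinct priors, one can compute a pure Bayesian
Nash equilibrium, or decide that there is none, in time $|\Gamma|^{O(k^2)}$.
\end{theorem}

\begin{proof}
For each prior, we split its bidders into at most two groups. Only the sizes
matter, so there are at most $(n+1)^k$ choices, and we try all of them. By
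Lemma~\ref{l:sym}, it suffices to search for an equilibrium in which each group
uses one non-decreasing strategy.

Let $v_{c,1}<v_{c,2}<\cdots$ be the values of group $c$, and let $q_{c,j}$ be the
number of them that bid at most $j$. The vectors $q_j=(q_{c,j})_c$ describe the
profile. The winning probability $H_c(j)$ of a member of group $c$ depends only on
$q_{j-1}$ and $q_j$.

We claim that the profile is an equilibrium if and only if the following
\emph{local conditions} hold for all $c$ and $j$: neither the largest value that
bids below $j$, nor the smallest value that bids above $j$, gains by moving to $j$.
Necessity is clear. For sufficiency, let a value $v$ bid $j_0$. We show by
induction on $|j-j_0|$ that $v$ does not gain by moving to $j$. Suppose that
$j>j_0$; the case $j<j_0$ is symmetric. The largest value $v'$ that bids below $j$
satisfies $v'\ge v$ and bids some $j'$ with $j_0\le j'<j$. Since
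$H_c(j)\ge H_c(j')$,
\[
 u_c(v,j)-u_c(v,j')\le u_c(v',j)-u_c(v',j')\le0 .
\]
By induction $u_c(v,j')\le u_c(v,j_0)$, which proves the claim.

We check the local conditions by dynamic programming. Each utility is determined
by a group, a value, a bid and two vectors $q,q'$. So we can list a set $\mathcal U$
of $|\Gamma|^{O(k)}$ rationals that contains all possible utilities. Build a graph
with layers $j=-1,0,\dots,m$. A node of layer $j$ holds, for each group $c$, a count
$q_c$ and two labels $U_c^-,U_c^+\in\mathcal U$. The count stands for $q_{c,j}$, and
the labels stand for the utilities of $v_{c,q_c}$ and $v_{c,q_c+1}$. We omit all
labels and conditions that refer to a non-existent value.

Consider nodes $(q,U^-,U^+)$ in layer $j-1$ and $(q',V^-,V^+)$ in layer $j$ with
$q\le q'$. Compute $H_c(j)$ from $q$ and $q'$, and put
$\pi_c(h)=(v_{c,h}-b_j)H_c(j)$. We join the two nodes if the following holds for
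every group $c$.
\begin{enumerate}
\item[(i)] If $q_c=q'_c$, then $V_c^-=U_c^-$ and $V_c^+=U_c^+$.
\item[(ii)] If $q_c<q'_c$, then $v_{c,q_c+1}\ge b_j$, $U_c^+=\pi_c(q_c+1)$ and
$V_c^-=\pi_c(q'_c)$.
\item[(iii)] $U_c^-\ge\pi_c(q_c)$ and $V_c^+\ge\pi_c(q'_c+1)$.
\end{enumerate}

Take a path that starts in layer $-1$ with all counts zero and ends in layer $m$
with all counts maximal. Its counts describe a profile without overbidding. By (i)
and (ii), each label is the true utility of its value: it is checked at the bid of
that value and copied elsewhere. So (iii) states the local conditions, and the
profile is an equilibrium. Conversely, each equilibrium of the required form gives
such a path. There are at most $2k$ groups, so the graph has $|\Gamma|^{O(k^2)}$
nodes, and we can search it in the claimed time. \qed
\end{proof}

\begin{corollary}
The existence of a pure Bayesian Nash equilibrium can be decided in polynomial
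time if the number of bidders is fixed, or if all bidders have the same prior.
\end{corollary}

\section{Conclusion and Open Problems}

We have shown that deciding the existence of a pure Bayesian Nash equilibrium in a
first-price auction is strongly NP-complete under independent private values and
uniform tie-breaking. For a fixed number of distinct priors, the problem is
solvable in polynomial time. Our results leave the following questions.

\begin{itemize}
\item The exponent in Theorem~\ref{t:alg} is $O(k^2)$, and Theorem~\ref{t:w1}
excludes $o(k)$ under the Exponential Time Hypothesis. What is the right order?
\item Our reduction uses many bids, and some of its bidders have many values. Does
the problem remain hard if one of these numbers is bounded?
\item The gap in Theorem~\ref{t:np} is inverse polynomial. What is the complexity
of the promise problem for constant $\eps$?
\end{itemize}

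\end{document}
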